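\documentclass[reqno,a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=(\arabic*),leftmargin=*,itemsep=0pt}
\setlist[itemize]{leftmargin=*,itemsep=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
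\newcommand{\scH}{\mathscr{H}}
\newcommand{\Hilb}{\mathscr{H}\mathrm{ilb}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\hGa}{\widehat{\Gamma}_k}
\newcommand{\hLa}{\widehat{\Lambda}}
\newcommand{\hLG}{\widehat{L}_kG}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\qen}{\hfill$\triangleleft$}

\title{Polarised Sections of Bundle Gerbes\\and a Higher Borel--Weil Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry out the higher geometric quantisation of a compact, simple, simply connected Lie group $G$ with its Cartan 3-form, and we show that the result is the category of positive energy representations of the loop group $LG$.
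The prequantum bundle gerbe of level $k\neq0$ is not torsion, so we work with sections of infinite rank, which we describe by their holonomy.
The 2-plectic form singles out the cosets of maximal tori, and we call a section polarised if it is flat along all of them.
We prove that the polarised sections are precisely the level $k$ unitary representations of a dense subgroup of the based loop group.

A polarised section has positive energy if it admits a conjugation-invariant field of semibounded operators with compact resolvent whose Hessian is a constant multiple of the metric and whose gradient at the unit generates conjugation.
These are differential equations on $G$, and they do not refer to loop groups.
We find all their solutions: the polarised sections of positive energy form a category equivalent to that of level $k$ positive energy representations of $LG$.
Its objects of finite length form a 2-Hilbert space with one simple object for each dominant weight of level $k$.
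\end{abstract}

\section*{Notation}

\begin{itemize}
\item $G$ is a compact, simple, simply connected Lie group of rank $r$ with maximal torus $T$. The Lie algebras are $\frg$ and $\frt$. Roots are real functionals, so that $[h,x]=\iu\,\alpha(h)\,x$ for $h\in\frt$ and $x\in\frg_\alpha\subset\frg_\C$. The simple roots are $\alpha_1,\dots,\alpha_r$, the highest root is $\theta$, and $\Pi\subset\frt$ is the coroot lattice.

\item $\langle-,-\rangle$ is the invariant inner product on $\frg$ with $|\theta^\vee|^2=2$, extended bilinearly to $\frg_\C$. It identifies $\frt$ with $\frt^*$. For $k\geq0$, the set of dominant weights $\lambda$ with $\lambda(\theta^\vee)\leq k$ is $I_k$.

\item We put $\Exp(x)=\exp(2\pi x)$ and scale the bi-invariant metric so that $t\mapsto g\Exp(tx)$ has speed $|x|$. We use the alcove $\frA=\{y\in\frt\,|\,\alpha_j(y)\leq0,\ \theta(y)\geq-1\}$.

\item For $y\in\frt$, the centraliser $Z_y$ of $\Exp(y)$ is connected. Its Lie algebra $\frz_y$ is spanned over $\C$ by $\frt$ and the $\frg_\alpha$ with $\alpha(y)\in\Z$. We call $y$ regular if $Z_y=T$.

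\item $LG$, $\Omega G$ and $PG$ are the Hilbert--Lie groups of free loops, based loops and based paths $[0,2\pi]\to G$ of Sobolev class $H^1$, with pointwise multiplication. The parameter is $s$, a prime denotes $\partial_s$, and $z=e^{\iu s}$. For $\lambda\in\Pi$ we write $z^\lambda=e^{s\lambda}$. The subscript $\alg$ refers to Laurent polynomial loops. We set $(A,B)=\frac1{2\pi}\int_0^{2\pi}\langle A,B\rangle\,\dd s$.

\item Hilbert spaces are separable, with inner product $\langle w|v\rangle$ linear in $v$. A number in an identity between sesquilinear forms stands for that multiple of the inner product. Chains are piecewise smooth and integral, and we identify chains that define the same current.
\end{itemize}

\section{Introduction}

\subsection{The quantisation of a compact Lie group}

Geometric quantisation builds a Hilbert space from a symplectic manifold in two steps.
One first forms the space of sections of a prequantum line bundle, and then cuts it down by a polarisation.
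The basic test of the method is the Borel--Weil theorem, by which the coadjoint orbits of $G$ quantise to its irreducible representations.

Higher geometric quantisation starts from a closed, non-degenerate 3-form.
The line bundle is replaced by a bundle gerbe, and the outcome should be a category.
Here the basic test is the group $G$ itself, with its Cartan 3-form.
It has long been expected that the quantisation of $G$ is related to the representations of the central extensions of $LG$; see \cite{Bry}, the concluding discussion of \cite{Rog}, and \cite[Sections~1.1 and~4.1]{Bunk}.

The first step of the programme was taken in \cite{BSS,Bunk}, where the sections of a bundle gerbe are shown to form a 2-Hilbert space.
Two obstacles keep this construction away from $G$.
A gerbe has non-zero sections of finite rank only if it is torsion, which the gerbes of level $k\neq0$ on $G$ are not.
Moreover, it was not known which polarisation to impose.
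The conclusions of \cite{Bunk} name these as the main open problems.
Rogers \cite{Rog} studies polarisations by foliations, and he raises the case of compact Lie groups as an open question.

Loop group representations have been related to the gerbe in other ways.
A positive energy representation gives a twisted Hilbert bundle on $G$ with a family of energy operators and a family of Dirac operators \cite{AS,FHT}, and the latter represents a class in twisted K-theory.
The closest result to ours is that of Freed and Teleman \cite{FT}.
They identify the category of representations with a category of twisted equivariant matrix factorisations on $G$.
Their objects are curved Fredholm complexes at a shifted level.
These carry no connection, and they are not cut out of the prequantum category by a polarisation.
In shifted geometric quantisation, Safronov \cite{Saf} lists the category of loop group representations as an expected output that lies beyond his framework.

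\subsection{A glance at the polarisation}

The Cartan 3-form $\varpi$ is proportional to $\langle[x,x'],x''\rangle$.
Hence, $\varpi(x,x',-)$ vanishes if and only if $x$ and $x'$ commute, and the maximal submanifolds on whose tangent planes this happens are the cosets of maximal tori.
They do not form a foliation, because many of them pass through each point.
We therefore make no choice, and we ask a section to be flat along all of them.

To see a loop group emerge, let $\vartheta$ be the Maurer--Cartan form of $G$.
The connections $\dd+\frac{s}{2\pi}\vartheta$ are flat along all these cosets for every $s$, and they have trivial holonomy for $s=0$ and $s=2\pi$.
Their holonomies around a closed path in $G$ thus form a based loop in the variable $s$.
We will prove that the holonomy of any polarised section depends on the path only through this loop.

The polarised sections still form a large category, and a positivity condition is needed.
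Our model is the Gaussian: the function $\Phi(y)=\frac k2|y-a|^2+\mathrm{const}$ is characterised by its Hessian.
We ask for an operator-valued function $\Phi$ on $G$ that solves the same equation
\begin{equation}\label{eq:intro}
\operatorname{Hess}\Phi=\text{const}\cdot\text{metric},
\end{equation}
and we replace the finiteness of the rank by the compactness of the resolvent of $\Phi$.

\subsection{Outline and main results}

In Section~\ref{sec:sections} we describe the level $k$ gerbe $\CG_k$ and its sections through their holonomy along broken geodesics.
We obtain a prequantum category $\scH_0(\CG_k)$ and its full subcategory $\scH_\pol(\CG_k)$ of polarised sections.

Section~\ref{sec:pol} determines all polarised sections.
Let $\Omega_{\exp}G$ be the group of based loops of the form $s\mapsto e^{sx_1}\cdots e^{sx_n}$, which is dense in $\Omega G$.
Theorem~\ref{thm:pol} identifies $\scH_\pol(\CG_k)$ with the category of differentiable unitary representations of $\Omega_{\exp}G$ at level $k$.

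In Section~\ref{sec:BW} we define the full subcategory $\scH(\CG_k)\subset\scH_\pol(\CG_k)$ of sections of positive energy.
Our main result is the higher Borel--Weil Theorem~\ref{thm:BW}.
It provides an equivalence
\[
\scH(\CG_k)\;\simeq\;\Rep^+_k(LG)
\]
with the category of positive energy representations of level $k$, and it shows that $\scH(\CG_k)$ is zero for $k<0$.
The expectation recalled above was not a precise statement, and the definitions that make it precise are part of our contribution.

The bundles, connections and energy operators attached to a representation are known \cite{AS,FHT,MS}.
What is new is the converse.
We show that \eqref{eq:intro} reduces to an ordinary differential equation along each root direction, whose regular solutions are indexed by the integers.
Their coefficients turn out to be the modes of an affine Lie algebra, and they determine the connection.
Some analysis of loops with corners is deferred to Appendix~\ref{app}.

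\section{Sections of infinite rank and their polarisation}\label{sec:sections}

\subsection{The prequantum bundle gerbe}

The left-invariant form $\varpi(x,x',x'')=\frac1{8\pi^2}\langle[x,x'],x''\rangle$ is 2-plectic and generates $\mathrm H^3(G,\Z)$.
Since $G$ is 2-connected, there is, up to isomorphism, exactly one bundle gerbe $\CG_k$ with connection and curvature $2\pi\iu\,k\,\varpi$ for each $k\in\Z$.
We use the tautological model (see \cite{Mur} and \cite[Section~3.3.2]{Bunk}), restricted to broken geodesics in the manner of Milnor \cite{Mil}.

Let $\CP$ be the group with generators $\se(x)$ for $x\in\frg$ and relations $\se(ax)\,\se(bx)=\se((a+b)x)$ for $a,b\in\R$.
The word $\se(x_1)\cdots\se(x_n)$ is the broken geodesic from $1$ whose $j$-th segment is
\[
t\mapsto\Exp(x_1)\cdots\Exp(x_{j-1})\Exp(tx_j),\qquad t\in[0,1].
\]
The end point defines a homomorphism $\CP\to G$.
Its kernel $\Gamma$ is the group of closed broken geodesics.
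A \emph{smooth family} in $\CP$ is locally of the form $u\mapsto\se(x_1(u))\cdots\se(x_n(u))$, where the $x_j$ are smooth functions on an open subset of some $\R^m$.

\begin{definition}[Twisted holonomy group]\label{def:Gamma}
The group $\hGa$ consists of classes of triples $(\gamma,D,\zeta)$, where $\gamma\in\Gamma$, $D$ is a 2-chain in $G$ with $\partial D=\gamma$, and $\zeta\in\mathrm U(1)$. We identify
\[
[\gamma,D,\zeta]=\big[\gamma,D',\zeta\,e^{2\pi\iu k\int_B\varpi}\big]\qquad\text{whenever }\partial B=D'-D,
\]
and the product is $[\gamma,D,\zeta]\,[\gamma',D',\zeta']=[\gamma\gamma',D+D',\zeta\zeta']$.
\end{definition}

This is a central extension of $\Gamma$ by $\mathrm U(1)$, and $G$ acts on it by conjugation.
A family $[\gamma_u,D_u,\zeta_u]$ is \emph{smooth} if $\gamma_u$ and $\zeta_u$ are smooth and if, near each $u_0$, the chain $D_u-D_{u_0}$ is the surface swept out by $\gamma$ along the segment from $u_0$ to $u$.
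Smooth families in $\Gamma$ lift locally to $\hGa$.

\subsection{Sections}

A section of $\CG_k$ in the sense of \cite{Bunk} is a twisted hermitean vector bundle with connection.
Its holonomy is a unitary representation of $\hGa$ on the fibre over $1$, and parallel 2-morphisms correspond to intertwiners (compare \cite{Bar,Mac}).
We take this description as our definition, since it allows infinite rank and unbounded curvature.

\begin{definition}[Sections]\label{def:section}
A \emph{section of $\CG_k$} is a Hilbert space $V$ with a unitary representation $U$ of $\hGa$ such that
\begin{enumerate}
\item each $\zeta\in\mathrm U(1)$ acts as the scalar $\zeta$, and
\item for a dense set of vectors $v$, the map $\hat\gamma\mapsto U(\hat\gamma)v$ is $C^1$ along all smooth families.
\end{enumerate}
Sections and bounded intertwiners form the \emph{prequantum category} $\scH_0(\CG_k)$.
\end{definition}

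In particular, $U$ is strongly continuous along smooth families.
Each path $p\in\CP$ identifies the fibre over its end point with $V$ by parallel transport, and the identifications given by $p$ and $\gamma p$ differ by $U(\hat\gamma)$.

\subsection{The polarisation}

The cosets of maximal tori are the 1-Lagrangian submanifolds of $(G,\varpi)$ in the terminology of \cite{CIL,Rog}.
Flatness along them is expressed by triangles.
Let $p\in\CP$ have end point $g$, and let $x,x'\in\frg$ commute.
If $\Delta\subset\frg$ is the oriented triangle with vertices $0$, $x$, $x+x'$, we call
\[
\big[\,p\,\se(x)\,\se(x')\,\se(-x-x')\,p^{-1},\ g\Exp(\Delta),\ 1\,\big]\in\hGa
\]
a \emph{flat triangle}.

\begin{definition}[Polarised section]
A section $(V,U)$ is \emph{polarised} if $U$ maps every flat triangle to the identity.
The polarised sections form a full subcategory $\scH_\pol(\CG_k)\subset\scH_0(\CG_k)$.
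\end{definition}

\begin{remark}
By \cite{Kos}, the kernel of the bracket $\bigwedge^2\frg\to\frg$ is spanned by commuting pairs.
The infinitesimal form of the condition is therefore that the curvature of the section, with the curving subtracted, equals $\iota_X\varpi$ for an operator-valued vector field $X$.
This is the non-abelian version of the equation that defines Hamiltonian 1-forms in 2-plectic geometry.
For $G=\mathrm{SU}(2)$ the condition is empty.\qen
\end{remark}

\section{Polarised sections and the based loop group}\label{sec:pol}

\subsection{From broken geodesics to loops}

Define a homomorphism
\[
\Lambda\colon\CP\to PG,\qquad\Lambda\big(\se(x_1)\cdots\se(x_n)\big)(s)=e^{sx_1}\cdots e^{sx_n}.
\]
Its composite with the evaluation $\ev$ at $s=2\pi$ is the end point map.
Thus, $\Lambda$ maps $\Gamma$ onto the group $\Omega_{\exp}G\subset\Omega G$.

Consider the left-invariant 2-form $\beta(X,Y)=\frac12\big((X',Y)-(Y',X)\big)$ on $PG$, as in \cite{BCSS}.
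Summing cyclically gives
\[
\dd\beta(X,Y,Z)=-\sum_{\mathrm{cyc}}\beta([X,Y],Z)=-\frac1{4\pi}\int_0^{2\pi}\langle[X,Y],Z\rangle'\,\dd s,
\]
that is, $\dd\beta=-2\pi\,\ev^*\varpi$.
The level $k$ central extension $\hLG$ of $LG$ has the Lie bracket $[X,Y]+\iu k\,(X',Y)$, and it contains $G$ as the constant loops \cite[Chapter~4]{PS}.
For a path $c$ in $\Omega G$ that starts at $1$, let $\hat c\in\hLG$ be the end point of its horizontal lift with respect to the left-invariant connection.
If $\partial S_0=c-c'$ in $\Omega G$, then $\hat c=e^{\iu k\int_{S_0}\beta}\,\hat c'$.

\begin{lemma}\label{lem:lift}
The map $\Lambda$ lifts to a $G$-equivariant homomorphism $\hLa\colon\hGa\to\hLG$.
It is the identity on $\mathrm U(1)$, it preserves smooth families, and it maps flat triangles to $1$.
\end{lemma}

\begin{proof}
Applying $\Lambda$ to the initial parts of $\gamma\in\Gamma$ gives a path $\tilde\gamma$ in $PG$ from $1$ to $\Lambda(\gamma)$ which covers $\gamma$.
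Choose a path $c$ in $\Omega G$ with the same end points, and a 2-chain $S$ in the contractible group $PG$ with $\partial S=\tilde\gamma-c$.
Then $\partial\,\ev(S)=\gamma$, and we set
\[
\hLa[\gamma,\ev(S),\zeta]=\zeta\,e^{\iu k\int_S\beta}\,\hat c.
\]
Let $(c',S')$ be a second choice.
As $\Omega G$ is simply connected, $c-c'=\partial S_0$ in $\Omega G$, and $S'-S-S_0=\partial\tilde B$ in $PG$.
The chain $B=\ev(\tilde B)$ has boundary $\ev(S')-\ev(S)$, and Stokes' theorem yields
\[
e^{\iu k\int_S\beta}\,\hat c=e^{2\pi\iu k\int_B\varpi}\,e^{\iu k\int_{S'}\beta}\,\hat c'.
\]
This is the relation in Definition~\ref{def:Gamma}, so $\hLa$ is well defined.

For a product $\gamma\gamma'$ we may choose $c+\Lambda(\gamma)c'$ and $S+\Lambda(\gamma)S'$.
Left invariance of $\beta$ and of the connection then shows that $\hLa$ is a homomorphism.
Both are also invariant under conjugation by $G$, which gives equivariance.
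In a smooth family we extend $c$ and $S$ by sweeping along the segment from $u_0$ to $u$, and this gives smoothness.
Finally, for a flat triangle take $c$ constant and $S=\{\Lambda(p)\,e^{sy}\,|\,y\in\Delta\}$.
The form $\beta$ vanishes on $S$ because $\beta(sx,sx')=0$.
\end{proof}

We write $\widehat\Omega_{\exp,k}G$ for the image of $\hLa$.
It is the full preimage of $\Omega_{\exp}G$ in $\hLG$.
We call a unitary representation of this group \emph{differentiable of level $k$} if its pullback along $\hLa$ satisfies conditions (1) and (2) of Definition~\ref{def:section}.

\subsection{The classification of polarised sections}

For $y\in\frA$, consider the subgroup $G_y=\{e^{sy}ge^{-sy}\,|\,g\in Z_y\}$ of $L_\alg G$.
It depends only on the open face of $\frA$ that contains $y$, and it grows on passing to the boundary of that face.
We use the following theorem of Kac and Peterson \cite{KP} (see also \cite{Mit} and \cite[Sections~2 and~3]{Kit}): \emph{the group $L_\alg G$ is the colimit of the groups $G_y$ over the poset of faces of $\frA$.}

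Let $\overline\CP$ be the quotient of $\CP$ by the relations $\se(x)\,\se(x')=\se(x+x')$ for all commuting $x,x'$.
The map $\Lambda$ descends to $\overline\CP$.

\begin{lemma}\label{lem:KP}
There is a homomorphism $\sigma\colon L_\alg G\to\overline\CP\rtimes G$ which is a right inverse of $(p,g)\mapsto\Lambda(p)g$, and which satisfies $\sigma(gz^\lambda g^{-1})=\se(\Ad_g\lambda)$ for all $g\in G$ and $\lambda\in\Pi$.
In particular, $\Omega_\alg G\subset\Omega_{\exp}G$.
\end{lemma}

\begin{proof}
On $G_y$ we set $\sigma(e^{sy}ge^{-sy})=\se(y)\,g\,\se(-y)$.
Suppose that $y$ lies in the closure of the face of $y'$.
Then $Z_{y'}$ fixes $y-y'$, and $\se(y)=\se(y')\,\se(y-y')$ in $\overline\CP$.
Hence, the two definitions agree on $G_{y'}$, and $\sigma$ exists by the theorem just quoted.
It is a right inverse because it is one on each $G_y$, and it is the identity on $G_0=G$.

Let $\theta(y)=-1$, and let $n\in Z_y$ normalise $T$ and induce the reflection in $\theta$.
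Then $e^{sy}ne^{-sy}=z^{-\theta^\vee}n$, and $\sigma$ maps this element to $\se(-\theta^\vee)\,n$.
Thus, $\sigma(z^{\theta^\vee})=\se(\theta^\vee)$.
The formula follows by conjugation, since the Weyl orbit of $\theta^\vee$ generates $\Pi$.
\end{proof}

As $L_\alg G$ is dense in $LG$ \cite[Proposition~3.5.3]{PS}, the group $\Omega_{\exp}G$ is dense in $\Omega G$.

\begin{theorem}\label{thm:pol}
For every $k\in\Z$, pullback along $\hLa$ is an isomorphism from the category of differentiable level $k$ unitary representations of $\widehat\Omega_{\exp,k}G$ to $\scH_\pol(\CG_k)$.
\end{theorem}

\begin{proof}
Pullbacks are polarised by Lemma~\ref{lem:lift}.
Conversely, let $(V,U)$ be polarised, and let $\hLa(\hat\gamma)=1$.
We have to show that $U(\hat\gamma)=1$.
Write $\gamma=\se(x_1)\cdots\se(x_n)$ with $x_j=\Ad_{g_j}y_j$ and $y=(y_1,\dots,y_n)\in\frt^n$.
By analyticity,
\begin{equation}\label{eq:relation}
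e^{sx_1}\cdots e^{sx_n}=1\qquad\text{for all }s\in\R.
\end{equation}

Assume first that $y$ is rational, so that $my\in\Pi^n$ for some integer $m>0$.
Replacing $s$ by $ms$ in \eqref{eq:relation} and applying $\sigma$ gives $\se(mx_1)\cdots\se(mx_n)=1$ in $\overline\CP$.
Since $\se(x)\mapsto\se(mx)$ is an automorphism of $\overline\CP$, also $\gamma=1$ in $\overline\CP$.
Therefore, $\hat\gamma$ is a product of flat triangles, their inverses, and a scalar $\zeta$.
Applying $\hLa$ shows that $\zeta=1$, whence $U(\hat\gamma)=1$.

For general $y$, expand the left-hand side of \eqref{eq:relation} in a faithful representation of $G$.
It becomes a finite sum $\sum_\nu e^{\iu s\nu(y)}C_\nu$.
Here $\nu=(\nu_1,\dots,\nu_n)$ runs over tuples of weights, $\nu(y)=\sum_j\nu_j(y_j)$, and the matrices $C_\nu$ depend only on the $g_j$.
Let $Y\subset\frt^n$ be the subspace cut out by all those equations $\nu=\nu'$ and $\nu=0$ that are satisfied by $y$.
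It contains $y$, and its rational points are dense in it.
Exponentials with distinct frequencies are linearly independent, so \eqref{eq:relation} says that the sum of the $C_\nu$ with $\nu(y)=c$ is $1$ for $c=0$ and vanishes otherwise.
Consequently, \eqref{eq:relation} holds at every point of $Y$, with the same $g_j$.

We obtain a smooth family in $\Gamma\cap\ker\Lambda$ parameterised by $Y$.
By Lemma~\ref{lem:lift}, its unique lift to $\ker\hLa$ is smooth.
On this lift, $U$ is trivial at the rational points, and hence everywhere by continuity.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pol} has two algebraic precursors.
Dietzel \cite{Die} presents the pure paraunitary group by commuting relations.
For $r\geq2$, the computation of $\mathrm H_2(s\,\frg[s])$ by Garland and Lepowsky \cite{GL} shows that $s\,\frg[s]$ is generated by $s\,\frg$, subject only to the relations $[sx,sx']=0$ for commuting $x,x'$.
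The latter fact suggested our polarisation.\qen
\end{remark}

\section{The quantum 2-Hilbert space of a compact Lie group}\label{sec:BW}

\subsection{Potentials and the main theorem}

A field of operators on a section is described by its values $\Phi_p$ at the end points of the paths $p\in\CP$, transported back to $V$.
Its covariant derivatives are the derivatives of $\Phi_{p\,\se(tx)}$ with respect to $t$.

\begin{definition}[Potential, positive energy]\label{def:potential}
A \emph{potential} on a section $(V,U)$ consists of a continuous unitary representation $\rho$ of $G$ on $V$ and a family $(\Phi_p)_{p\in\CP}$ of self-adjoint operators which are bounded below and have compact resolvent.
Their forms $q_p$ are required to have a common domain $\CQ$, and to be $C^2$ along smooth families as bounded forms on $\CQ$.
The following conditions have to hold.
\begin{enumerate}
\item \emph{Invariance.} For all $g\in G$, $\hat\gamma\in\hGa$ and $p\in\CP$, we have $\rho(g)U(\hat\gamma)\rho(g)^{-1}=U(g\hat\gamma g^{-1})$ and
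\[
\Phi_{\gamma p}=U(\hat\gamma)\,\Phi_p\,U(\hat\gamma)^{-1},\qquad\Phi_{gpg^{-1}}=\rho(g)\,\Phi_p\,\rho(g)^{-1}.
\]
\item \emph{Hessian.} There is $\kappa\in\R$ such that $\frac{\dd^2}{\dd t^2}\,q_{p\,\se(tx)}=\kappa\,|x|^2$ for all $p\in\CP$ and $x\in\frg$.
\item \emph{Gradient at the unit.} We have $\frac{\dd}{\dd t}\big|_{t=0}\,q_{\se(tx)}=-\iu\,\dd\rho(x)$ on the eigenvectors of $\Phi_{\se(0)}$.
\end{enumerate}
A polarised section has \emph{positive energy} if it admits a potential.
These sections form a full subcategory $\scH(\CG_k)\subset\scH_\pol(\CG_k)$.
\end{definition}

The potential is not part of the data of an object, and morphisms are not required to respect it.

We recall the representations that we aim for \cite{PS,Kac,GW}.
For $k\geq0$ and $\lambda\in I_k$, the integrable highest weight module of level $k$ completes to an irreducible unitary representation $V_\lambda$ of the smooth loops in $\hLG$.
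A \emph{positive energy representation} $\pi$ of level $k$ is a Hilbert sum $\bigoplus_{\lambda\in I_k}V_\lambda\otimes M_\lambda$, with multiplicity spaces $M_\lambda$.
These form the category $\Rep_k^+(LG)$, which is zero for $k<0$.

Let $L_0\geq0$ be the Sugawara operator, so that $\dd\pi(xz^n)$ lowers $L_0$ by $n$.
Let $\CQ_0$ be its form domain, with norm $\|v\|_1=\|(1+L_0)^{1/2}v\|$.
We put $J(X)=-\iu\,\dd\pi(X)$ and, as in \cite{AS,FHT},
\[
H(A)=L_0+J(A)+\tfrac k2\,(A,A),\qquad f\cdot A=\Ad_fA+f'f^{-1}.
\]
The loops in $\Omega_{\exp}G$ generally have a corner at the base point.
We therefore need the following proposition, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{st:H1}
Let $\pi\in\Rep^+_k(LG)$.
\begin{enumerate}
\item For $A\in L^2([0,2\pi],\frg)$, the form $J(A)$ is bounded on $\CQ_0$, depends continuously on $A$, and has relative bound zero with respect to $L_0$.
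\item The representation $\pi$ extends to a strongly continuous unitary representation of $\hLG$. The orbit maps of vectors in $\CQ_0$ are $C^1$ along smooth families.
\item For $\hat f\in\hLG$, the operator $\pi(\hat f)$ preserves $\CQ_0$, and $\pi(\hat f)H(A)\pi(\hat f)^{-1}=H(f\cdot A)$.
\item A bounded map between two positive energy representations that intertwines the elements lying over $\Omega_\alg G$ intertwines all of $\hLG$.
\end{enumerate}
\end{proposition}

\begin{example}\label{eg:standard}
Let $\pi\in\Rep_k^+(LG)$.
Choose $C=\bigoplus_\lambda1\otimes C_\lambda$, where each $C_\lambda$ is self-adjoint and bounded below on $M_\lambda$ and has compact resolvent.
Put
\begin{equation}\label{eq:standard}
U^\pi=\pi\circ\hLa,\qquad\rho^\pi=\pi|_G,\qquad\Phi^\pi_p=H(A_p)+C,\quad\text{where }A_p=\Lambda(p)'\Lambda(p)^{-1}.
\end{equation}
By Lemma~\ref{lem:lift} and Proposition~\ref{st:H1}, $U^\pi$ is a polarised section.
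The forms $\Phi_p^\pi$ are closed and semibounded on the form domain of $L_0+C$, which embeds compactly into $V$, and they depend smoothly on $p$.
We have
\[
A_{\gamma p}=\Lambda(\gamma)\cdot A_p,\qquad A_{gpg^{-1}}=\Ad_gA_p,\qquad A_{p\,\se(tx)}=A_p+t\,\Ad_{\Lambda(p)}x.
\]
These identities give the three conditions of Definition~\ref{def:potential} with $\kappa=k$.
Thus, $U^\pi$ has positive energy.\qen
\end{example}

\begin{theorem}[Higher Borel--Weil theorem]\label{thm:BW}
Let $k\in\Z$.
\begin{enumerate}
\item Let $(V,U)$ be a non-zero polarised section of $\CG_k$ with a potential $(\rho,\Phi)$.
Then $\kappa=k\geq0$, and $(U,\rho,\Phi)$ is of the form \eqref{eq:standard} for a positive energy representation $\pi$ on $V$.
\item The functor $\pi\mapsto\pi\circ\hLa$ is an equivalence $\Rep_k^+(LG)\to\scH(\CG_k)$.
\item For $k\geq0$, the objects of finite length in $\scH(\CG_k)$ form a 2-Hilbert space in the sense of \cite{Bunk}. It is equivalent to $\Hilb^{I_k}$, and its inner product is the space of parallel morphisms.
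\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:gradient} to~\ref{sec:connection}.
Throughout, $(V,U)$ is a non-zero polarised section with a potential $(\rho,\Phi)$.

\subsection{The gradient of a potential}\label{sec:gradient}

Define the forms
\[
K_p(x)=\tfrac{\dd}{\dd t}\big|_{t=0}\,q_{p\,\se(tx)},\qquad B_p(x,x')=\tfrac{\dd}{\dd t}\big|_{t=0}\,K_{p\,\se(tx)}(x').
\]
They are linear in each argument, because $(x,x')\mapsto q_{p\,\se(x)\se(x')}$ is $C^2$.
We extend them complex linearly.
The Hessian condition gives
\begin{equation}\label{eq:quadratic}
q_{p\,\se(x)}=q_p+K_p(x)+\tfrac\kappa2|x|^2,\qquad B_p(x,x')+B_p(x',x)=2\kappa\,\langle x,x'\rangle.
\end{equation}

For $p=\se(y)$ we write $\Phi_y$, $q_y$, $K_y$ and $B_y$.
Since the section is polarised, $q_{\se(y)\se(h)p}=q_{\se(y+h)p}$ for all $y,h\in\frt$ and $p\in\CP$.
Hence,
\begin{equation}\label{eq:torus}
K_y(h)=K_0(h)+\kappa\,\langle y,h\rangle,\qquad B_y(h,x)=\partial_hK_y(x)\qquad\text{for }y,h\in\frt.
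\end{equation}
Let $V(E,\nu)$ be the finite-dimensional space on which $\Phi_0=E$ and $T$ has weight $\nu$.
The algebraic sum $V^\fin$ of these spaces is dense in $\CQ$.
By the gradient condition, the vectors in $V(E,\nu)$ are eigenvectors of the forms $q_y$ and $K_y(h)$, with respective eigenvalues
\begin{equation}\label{eq:eigen}
E+\nu(y)+\tfrac\kappa2|y|^2\qquad\text{and}\qquad\nu(h)+\kappa\,\langle y,h\rangle.
\end{equation}
In particular, for $y\in\frt$ every eigenspace of $\Phi_y$ is a finite sum of spaces $V(E,\nu)$.

\begin{lemma}
We have $\kappa=k$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Pi$, and let $\hat\gamma$ be a lift of the closed geodesic $\se(\lambda)$.
For $h\in\frt$, the commutator of $\hat\gamma$ and $\exp(h)$ in $\hGa\rtimes G$ lies in $\mathrm U(1)$.
By Lemma~\ref{lem:lift} it can be computed in $\hLG$, where conjugation by a lift of $z^\lambda$ multiplies $\exp(h)$ by $e^{\iu k\langle\lambda,h\rangle}$.
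Thus, $U(\hat\gamma)$ shifts weights by $-k\lambda$.
On the other hand, invariance and \eqref{eq:torus} give $U(\hat\gamma)K_0(h)U(\hat\gamma)^{-1}=K_0(h)+\kappa\langle\lambda,h\rangle$.
So it shifts weights by $-\kappa\lambda$.
\end{proof}

The next statement is the key step.
For $n\in\R$ we set
\[
S_n(\tau)=\frac{e^{2\pi\iu\tau}-1}{2\pi\iu\,(\tau-n)}.
\]
If $n$ is an integer, this is the $n$-th Fourier coefficient of $e^{\iu\tau s}$, and $S_n(m)=\delta_{nm}$ for $m\in\Z$.

\begin{proposition}\label{st:ODE}
For each root $\alpha$, each $x\in\frg_\alpha$ and each $n\in\Z$ there is an operator $X_{\alpha,n}(x)$ on $V^\fin$ which maps $V(E,\nu)$ to $V(E-n,\nu+\alpha)$, such that
\begin{equation}\label{eq:modes}
\iu\,K_y(x)=\sum_{n\in\Z}S_n\big(\alpha(y)\big)\,X_{\alpha,n}(x)\qquad\text{for all }y\in\frt
\end{equation}
as forms on $V^\fin$. In particular, $X_{\alpha,n}(x)=\iu\,K_y(x)$ whenever $\alpha(y)=n$.
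\end{proposition}

\begin{proof}
By $T$-invariance, $K_y(x)$ shifts weights by $\alpha$ when $x\in\frg_\alpha$.
It therefore suffices to consider $v\in V(E,\nu)$ and $w\in V(E-n,\nu+\alpha)$, where $n$ is a priori any real number.
Write $E_v(y)$ and $c_v(y)$ for the two eigenvalues \eqref{eq:eigen} of $v$, and similarly for $w$.

Let $y$ be regular and $h\in\frt$, and for the moment let $x$ be a real vector in $\frt^\perp$.
For small $a$ we can write
\[
\Exp(y)\Exp(ax)=b_a\Exp(y_a)\,b_a^{-1},
\]
where $y_a\in\frt$ and $b_a\in\exp(\frt^\perp)$ are smooth in $a$, with $y_0=y$ and $b_0=1$.
The derivative $\xi\in\frt^\perp$ of $b_a$ at $0$ is determined by
\begin{equation}\label{eq:xi}
\big(\Ad_{\Exp(-y)}-1\big)\,\xi=2\pi x.
\end{equation}
Put $p_a=\se(y)\,\se(ax)$ and $h_a=\Ad_{b_a}h$.
Then $p_a=\gamma_a\,\se(\Ad_{b_a}y_a)$ for a smooth family $\gamma_a\in\Gamma$, which we lift smoothly with $\hat\gamma_0=1$.

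By invariance, $v_a=U(\hat\gamma_a)\rho(b_a)v$ is an eigenvector of $q_{p_a}$ and of $K_{p_a}(h_a)$, with eigenvalues $E_v(y_a)$ and $c_v(y_a)$.
It converges to $v$ in $V$.
It is also bounded in $\CQ$, since $q_{p_a}(v_a,v_a)$ is bounded and $q_{p_a}\to q_{p_0}$ in norm.
Hence, $v_a\to v$ weakly in $\CQ$.
As $w$ is an eigenvector of $q_{p_0}$ and of $K_{p_0}(h)$, we have
\begin{align*}
\big(q_{p_a}-q_{p_0}\big)(w,v_a)&=\big(E_v(y_a)-E_w(y)\big)\,\langle w|v_a\rangle,\\
\big(K_{p_a}(h_a)-K_{p_0}(h)\big)(w,v_a)&=\big(c_v(y_a)-c_w(y)\big)\,\langle w|v_a\rangle.
\end{align*}
We cross-multiply, divide by $a$, and let $a\to0$.
With $\tau=\alpha(y)$, we have $E_v(y)-E_w(y)=n-\tau$ and $c_v(y)-c_w(y)=-\alpha(h)$.
The result is
\begin{equation}\label{eq:cross}
-\alpha(h)\,K_y(x)(w,v)=(n-\tau)\,\big(B_y(x,h)+K_y([\xi,h])\big)(w,v).
\end{equation}

This identity is linear in $x$, so it also holds for $x\in\frg_\alpha$.
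In that case \eqref{eq:xi} gives $[\xi,h]=2\pi\iu\,\alpha(h)\,x/(1-e^{-2\pi\iu\tau})$.
Moreover, $B_y(x,h)=-\partial_hK_y(x)$ by \eqref{eq:quadratic} and \eqref{eq:torus}.
For the $C^1$ function $F(y)=K_y(x)(w,v)$ on $\frt$, equation \eqref{eq:cross} becomes
\[
\partial_hF=\alpha(h)\Big(\frac{2\pi\iu}{1-e^{-2\pi\iu\tau}}-\frac1{\tau-n}\Big)F=\alpha(h)\,\frac{S_n'(\tau)}{S_n(\tau)}\,F.
\]
Thus, $F$ is a constant multiple of $S_n(\alpha(y))$ on each component of the set of regular $y$ with $\alpha(y)\neq n$.

It remains to compare the constants of adjacent components.
If $n\notin\Z$, then $S_n$ has a pole at $n$, and the constants on both sides of $\alpha(y)=n$ vanish because $F$ is continuous.
Near a generic point of any other separating hyperplane, $S_n(\alpha(y))$ is smooth and vanishes at most to first order.
The two constants then agree because $F$ is $C^1$.
Consequently, there is a single constant, and it is zero unless $n\in\Z$.
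Multiplied by $\iu$, these constants are the matrix elements of $X_{\alpha,n}(x)$.
\end{proof}

\subsection{The affine Lie algebra}

For $y\in\frt$ and $g\in Z_y$, the path $\gamma_g=\se(y)\,\se(-\Ad_gy)$ is closed.
Put $R_y(g)=U(\hat\gamma_g)\rho(g)$, which is defined up to a phase.
This is a projective representation of $Z_y$, and it agrees with $\rho$ on $T$.
Invariance gives
\begin{equation}\label{eq:R}
R_y(g)\,\Phi_{\se(y)\,p}\,R_y(g)^{-1}=\Phi_{\se(y)\,gpg^{-1}}\qquad\text{for all }p\in\CP.
\end{equation}
In particular, $R_y(g)$ preserves the eigenspaces of $\Phi_y$, and it conjugates $K_y(x)$ into $K_y(\Ad_gx)$.

\begin{lemma}\label{lem:stab}
For $x,x'\in\frz_y$, the form $K_y(x)$ is an operator that preserves the eigenspaces of $\Phi_y$.
Up to a phase we have $R_y(\exp x)=e^{\iu K_y(x)}$, and
\[
\big[\iu K_y(x),\,\iu K_y(x')\big]=\iu K_y([x,x']).
\]
\end{lemma}

\begin{proof}
The first two claims hold for $x\in\frt$ by \eqref{eq:eigen}.
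Every $x\in\frz_y$ is conjugate to an element of $\frt$ under $Z_y$, so they hold in general by \eqref{eq:R}.
The commutator follows by differentiating $R_y(\exp tx)K_y(x')R_y(\exp tx)^{-1}=K_y(\Ad_{\exp tx}x')$ on the finite-dimensional eigenspaces of $\Phi_y$.
\end{proof}

Choose root vectors with $[x_\alpha,x_{-\alpha}]=-\iu\,\alpha^\vee$ and $\overline{x_\alpha}=-x_{-\alpha}$.
For $1\leq j\leq r$ we define operators on $V^\fin$ by
\begin{align*}
e_j&=X_{\alpha_j,0}(x_{\alpha_j}),&f_j&=X_{-\alpha_j,0}(x_{-\alpha_j}),&h_j&=K_0(\alpha_j^\vee),\\
e_0&=X_{-\theta,1}(x_{-\theta}),&f_0&=X_{\theta,-1}(x_\theta),&h_0&=k-K_0(\theta^\vee).
\end{align*}

\begin{proposition}\label{st:affine}
We have $k\geq0$, and there is a positive energy representation $\pi$ of level $k$ on $V$ whose Chevalley generators are the operators above.
It satisfies $\pi|_G=\rho$ and $\Phi_0=L_0+C$, with $C$ as in Example~\ref{eg:standard}.
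\end{proposition}

\begin{proof}
The forms $K_y(x)$ are hermitean for real $x$, so $e_j^*=f_j$ for $0\leq j\leq r$.
The commutators of $e_j$ and $f_j$ with $K_0(\frt)$ and with $d=-\Phi_0$ are those of the affine Lie algebra, by Proposition~\ref{st:ODE}.
Applying Lemma~\ref{lem:stab} at a point of the $j$-th wall of $\frA$ and using \eqref{eq:torus} gives $[e_j,f_j]=h_j$.
If $r\geq2$, any two walls meet.
The lemma, applied at a common point, then gives $[e_i,f_j]=0$ for $i\neq j$, because the corresponding root vectors of $\frg_\C$ commute.

For $r=1$ the two walls are disjoint, and we use the Hessian condition again.
Let $B^{(1)}$ be the component of $B_0$ that lowers $\Phi_0$ by one.
It is a $G$-equivariant bilinear map from $\frg_\C\times\frg_\C$ to operators on $V^\fin$, and it is antisymmetric by \eqref{eq:quadratic}.
Put $x=x_{-\theta}$.
Since $S_1'(0)=-1$, equations \eqref{eq:torus} and \eqref{eq:modes} give $\iu B^{(1)}(h,x)=\theta(h)\,e_0$ for $h\in\frt$.
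As $f_1=\dd\rho(x)$, we find
\[
\theta(h)\,[f_1,e_0]=\iu B^{(1)}([x,h],x)+\iu B^{(1)}(h,[x,x])=0,
\]
because $[x,h]$ is a multiple of $x$.
The relation $[e_1,f_0]=0$ is the adjoint of this one.

Thus, $V^\fin$ is a unitary weight module for the auxiliary Lie algebra of \cite[\S1.2]{Kac}, which is defined by these relations alone.
The operator $\Phi_0$ is bounded below and has finite-dimensional eigenspaces.
It is lowered by $e_0$ and preserved by the other $e_j$, which raise the $T$-weight.
Hence, every non-zero submodule contains a highest weight vector.
By taking orthogonal complements, we see that $V^\fin$ is an orthogonal sum of highest weight modules, and these are irreducible by unitarity.

An irreducible highest weight module is determined by its highest weight, so each summand is a module for the affine Lie algebra.
By unitarity, the $h_j$ take non-negative integer values on the highest weights.
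This gives $k\geq0$ and $V=\bigoplus_{\lambda\in I_k}V_\lambda\otimes M_\lambda$.
The operators $e_j,f_j$ with $j\geq1$ generate both $\rho$ and $\pi|_G$.
Finally, $\Phi_0-L_0$ commutes with the affine Lie algebra on $V^\fin$, so it has the stated form.
\end{proof}

We now have two polarised sections with potential on $V$: the given one, and the one that Example~\ref{eg:standard} attaches to $\pi$ and $C$.
We mark the quantities belonging to the second by a superscript $\pi$.
Note that $X^\pi_{\alpha,n}(x)=\dd\pi(xz^n)$.

\begin{lemma}\label{lem:twostep}
We have $\Phi_{\se(y)\se(x)}=\Phi^\pi_{\se(y)\se(x)}$ for all $x,y\in\frg$.
\end{lemma}

\begin{proof}
By $G$-invariance we may take $y\in\frt$.
In view of \eqref{eq:quadratic}, \eqref{eq:eigen} and \eqref{eq:modes}, it suffices to show that $X_{\alpha,n}=X^\pi_{\alpha,n}$ for all affine roots $(\alpha,n)$.
This holds for the simple affine roots and their negatives by construction.

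Let $y_0\in\frA$ lie on exactly one wall.
Then $K_{y_0}=K^\pi_{y_0}$ on $\frz_{y_0}$, so $R_{y_0}$ and $R^\pi_{y_0}$ agree up to phases by Lemma~\ref{lem:stab}.
Let $g\in Z_{y_0}$ normalise $T$ and induce the reflection parallel to this wall.
By \eqref{eq:R}, conjugation by $R_{y_0}(g)$ maps $K_{y_0+h}(x)$ to $K_{y_0+\Ad_gh}(\Ad_gx)$ for all $h\in\frt$, and it does the same for $K^\pi$.
The set of $(\alpha,n)$ with $X_{\alpha,n}=X^\pi_{\alpha,n}$ is therefore stable under the reflections in the walls of $\frA$.
These generate the affine Weyl group, and every $(\alpha,n)$ is conjugate to a simple affine root.
\end{proof}

\subsection{Recovering the connection}\label{sec:connection}

\begin{proposition}\label{st:connection}
We have $U=U^\pi$.
\end{proposition}

\begin{proof}
The operator $W(\gamma)=U^\pi(\hat\gamma)^{-1}U(\hat\gamma)$ depends only on $\gamma\in\Gamma$.
It is strongly continuous along smooth families, and $W(g\gamma g^{-1})=\rho(g)W(\gamma)\rho(g)^{-1}$.
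Let $\mathcal C$ be the strongly closed group of unitaries $\bigoplus_\lambda1\otimes W_\lambda$ that commute with $C$.
Its elements commute with $\pi$.
Hence, $W(\gamma\gamma')=W(\gamma)W(\gamma')$ whenever $W(\gamma)\in\mathcal C$.

The map $\Exp$ restricts to a diffeomorphism from $\Ad_G(\operatorname{int}\frA)$ onto the set $G_\reg$ of regular elements.
We denote its inverse by $\log$.
For a geodesic segment $t\mapsto g\Exp(tx)$, $t\in[0,1]$, that stays in $G_\reg$, put
\[
y=\log g,\qquad y'=\log(g\Exp x),\qquad\gamma(g,x)=\se(y)\,\se(x)\,\se(-y'),\qquad w(g,x)=W\big(\gamma(g,x)\big).
\]

First, we show that $w(g,x)\in\mathcal C$.
We may conjugate so that $y'\in\frt$.
For all $t\in\R$ we have
\[
\gamma(g,x)\,\se(y')\,\se(-tx)=\se(y)\,\se\big((1-t)x\big).
\]
By Lemma~\ref{lem:twostep} and the invariance of both potentials, $w(g,x)$ commutes with $\Phi_{\se(y')\se(-tx)}$ for all $t$.
It therefore commutes with $\Phi_{y'}$ and preserves the form $K_{y'}(x)$.

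By continuity, we may assume that all root components $x^\alpha\in\frg_\alpha$ of $x$ are non-zero, and that $y'$ avoids the countably many hyperplanes on which two of the eigenvalues $E+\nu(y')$ coincide.
Then $w(g,x)$ preserves each $V(E,\nu)$.
Consequently, it commutes with each of the components $S_n(\alpha(y'))\,\dd\pi(x^\alpha z^n)$ of $\iu K_{y'}(x)$.
None of the coefficients $S_n(\alpha(y'))$ vanishes, since $y'$ is regular.
Thus, $w(g,x)$ commutes with the affine Lie algebra and with $\Phi_0$, which means that it lies in $\mathcal C$.

Next, we show that $w(g,x)=1$.
Let $N$ be the tensor product of the highest weight line of some $V_\lambda$ with an eigenspace of $C_\lambda$.
It is finite-dimensional and stable under $\mathcal C$, and an element of $\mathcal C$ is determined by its restrictions to these spaces.
For $u\in N\subset\CQ_0$ and a $C^1$ vector $v$ of $U$, the function $\langle u|W(\gamma)v\rangle=\langle U^\pi(\hat\gamma)u|U(\hat\gamma)v\rangle$ is $C^1$ along smooth families.
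The $C^1$ vectors are dense, so they project onto $N$.
Hence, $w(g,x)|_N$ is a $C^1$ function of $(g,x)$.

Let $a_g\colon\frg\to\operatorname{End}(N)$ be its differential in $x$ at $x=0$, and assume that $g\in T$.
Since $w$ commutes with $\rho$, we have $a_g\circ\Ad_t=a_g$ for $t\in T$.
So $a_g$ vanishes on $\frt^\perp$.
For small $x\in\frt$, the loop $\gamma(g,x)$ bounds a flat triangle, and both sections are polarised.
So $a_g$ vanishes on $\frt$ as well.
By conjugation, $a_g=0$ for all $g\in G_\reg$.
The identity
\[
w\big(g,(t+\varepsilon)x\big)=w(g,tx)\,w\big(g\Exp(tx),\varepsilon x\big)
\]
now shows that $w(g,tx)|_N$ is constant in $t$.
Thus, $w(g,x)=1$.

Finally, let $\gamma=\se(x_1)\cdots\se(x_n)\in\Gamma$.
After subdividing, all $x_j$ are small, and the vertices $g_1,\dots,g_{n-1}$ are the free parameters of a smooth family.
The complement of $G_\reg$ has codimension three.
For generic vertices, the segments $2,\dots,n-1$ therefore stay in $G_\reg$.
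In that case $\log g_1=x_1$ and $\log g_{n-1}=-x_n$, so that
\[
\gamma=\gamma(g_1,x_2)\cdots\gamma(g_{n-2},x_{n-1})
\]
and $W(\gamma)=1$.
By continuity, this holds for all $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BW}]
Ad (1):
Propositions~\ref{st:affine} and~\ref{st:connection} give $k\geq0$, $\rho=\rho^\pi$ and $U=U^\pi$.
Every $p\in\CP$ has the form $\gamma\,\se(y)$ with $\gamma\in\Gamma$ and $y\in\frg$.
Thus, $\Phi_p=\Phi_p^\pi$ follows from Lemma~\ref{lem:twostep} and invariance.

Ad (2):
The functor takes values in $\scH(\CG_k)$ by Example~\ref{eg:standard}, and it is essentially surjective by~(1).
It is faithful by construction.
It is full by Proposition~\ref{st:H1}(4), because $\Omega_\alg G\subset\Lambda(\Gamma)$ by Lemma~\ref{lem:KP}.

Ad (3):
The objects of finite length are those with finite-dimensional multiplicity spaces.
The functor $V\mapsto(M_\lambda)_{\lambda\in I_k}$ identifies them with $\Hilb^{I_k}$, compatibly with direct sums, adjoints and the action of $\Hilb$.
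This is a 2-Hilbert space whose inner product is the space of morphisms \cite[Section~4.3]{Bunk}.
\end{proof}

\subsection{Example: The simple sections}

Let $k>0$.
By Theorem~\ref{thm:BW}, a simple object of $\scH(\CG_k)$ has a unique potential, up to an additive constant.
The lowest eigenvalue of $\Phi_p$ depends only on the end point of $p$.
It is thus a function on $G$ that is intrinsic to the section, up to that constant.

\begin{corollary}
For the simple section with label $\lambda\in I_k$, this function attains its minimum precisely on the conjugacy class of $\Exp(-\lambda/k)$.
\end{corollary}

\begin{proof}
The eigenvalues \eqref{eq:eigen} of $\Phi_y$ can be written as
\[
\Big(E-\frac{|\nu|^2}{2k}\Big)+\frac k2\,\Big|y+\frac\nu k\Big|^2.
\]
By \cite[Proposition~11.4(a)]{Kac}, the first bracket is minimal exactly on the affine Weyl orbit of the highest weight.
The minimum is therefore attained exactly when $y$ lies in the affine Weyl orbit of $-\lambda/k$.
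\end{proof}

These conjugacy classes are the symmetric D-branes of the Wess--Zumino--Witten model \cite{GR}.
The simple sections are centred on them in the way that coherent states are centred on points of a phase space.

\subsection{Remarks on the two conditions}

\begin{remark}
Positivity does not follow from the polarisation.
For a non-trivial finite-dimensional unitary representation $\chi$ of $G$ and $s_0\in\R$, the formula $U(\gamma)=\chi\big(\Lambda(\gamma)(s_0)\big)$ defines a polarised section of $\CG_0$.
It is the holonomy of $\dd+\frac{s_0}{2\pi}\vartheta$, which is not flat unless $s_0\in\{0,2\pi\}$.
By Theorem~\ref{thm:BW}, however, all objects of $\scH(\CG_0)$ have trivial holonomy.\qen
\end{remark}

\begin{remark}
For $r\geq2$, the polarisation does not follow from the existence of a potential.
Choose smooth real class functions $\chi_1,\chi_2$ with $\dd\chi_1\wedge\dd\chi_2\neq0$.
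Multiplying the holonomy of a non-zero object of $\scH(\CG_k)$ by $\exp\big(\iu\int_\gamma\chi_1\,\dd\chi_2\big)$ preserves its potentials and destroys its flatness along $T$.\qen
\end{remark}

\section{Conclusions}

We have constructed full subcategories
\[
\scH(\CG_k)\subset\scH_\pol(\CG_k)\subset\scH_0(\CG_k)
\]
by conditions that are stated in terms of the geometry of $G$.
The middle category consists of representations of a based loop group, and the smallest is the category of positive energy representations of $LG$.
In this sense, the higher geometric quantisation of $G$ has the expected outcome.
In particular, a non-torsion gerbe can have a non-zero quantum 2-Hilbert space of finite dimension, although its sections have infinite rank.

Our results concern the group $G$, and they do not provide a polarisation for a general 2-plectic manifold.
Flatness along 1-Lagrangian submanifolds makes sense in general, but the positivity condition also uses the metric and the conjugation action.
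A natural next case is that of compact groups which are not simply connected.
We have also not addressed the fusion product.
It would be interesting to recover it from the multiplicative structure of $\CG_k$.

\appendix
\section{Proof of Proposition~\ref{st:H1}}\label{app}

The estimates below are of a standard type; compare \cite{GW,TL}, and see \cite{JN} for related Sobolev extensions.
We use the following facts about smooth loops \cite{PS,GW,TL}.
They preserve the space of smooth vectors of $L_0$, the derived representation on that space is $\dd\pi$, and the identity in (3) holds on it for smooth $A$.
Constants $c$ depend only on $G$ and $k$.

\smallskip
Ad (1):
Let $(x_a)$ be an orthonormal basis of $\frg$, and let $h^\vee$ be the dual Coxeter number.
The Sugawara formula reads
\[
2(k+h^\vee)\,\langle v|L_0v\rangle=\sum_a\|J(x_a)v\|^2+2\sum_a\sum_{n>0}\|J(x_az^n)v\|^2.
\]
If $X_+$ has only non-negative Fourier modes, the Cauchy--Schwarz inequality therefore gives $\|J(X_+)v\|\leq c\,\|X_+\|_{L^2}\|v\|_1$.
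Writing a real loop as $A=A_++\overline{A_+}$, we obtain
\begin{equation}\label{eq:formbound}
|\langle v|J(A)v\rangle|\leq c\,\|A\|_{L^2}\,\|v\|\,\|v\|_1.
\end{equation}
This proves (1).
The commutation relations also give
\begin{equation}\label{eq:creation}
\|J(\overline{X_+})v\|^2\leq\|J(X_+)v\|^2+\big|\langle v|J([X_+,\overline{X_+}])v\rangle\big|+k\,\big|(X_+',\overline{X_+})\big|\,\|v\|^2.
\end{equation}
Together with \eqref{eq:formbound}, this yields $\|J(X)v\|\leq c\,\|X\|_{H^1}\|v\|_1$ for all $X$ and all $v\in\CQ_0$.

\smallskip
Ad (2):
For smooth $X$ in the extended Lie algebra and $v\in\CQ_0$, we have
\begin{equation}\label{eq:duhamel}
\pi(\exp X)v-v=\int_0^1\pi(\exp tX)\,\dd\pi(X)v\,\dd t.
\end{equation}
Hence, $\|\pi(\hat f\exp X)v-\pi(\hat f)v\|\leq c\,\|X\|_{H^1}\|v\|_1$ for smooth $\hat f$.
Suppose that smooth elements $\hat f_n$ converge in $\hLG$.
For large $m$ and $n$ we have $\hat f_m^{-1}\hat f_n=\exp X_{mn}$, where the $X_{mn}$ are smooth and tend to zero in $H^1$.
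So $\pi(\hat f_n)$ converges strongly.
The limits define a strongly continuous representation by isometries, which are unitary because $\hLG$ is a group.

Formula \eqref{eq:duhamel} extends to $X\in H^1$ by continuity.
It shows that the derivative of $\pi(\hat f_u)v$ along a smooth family is $\pi(\hat f_u)\,\dd\pi(\hat f_u^{-1}\partial_u\hat f_u)v$, and this is continuous in $u$.

\smallskip
Ad (3):
For smooth $f$, the identity extends to $\CQ_0$ and to $A\in L^2$ by (1).
Let $\hat f_n\to\hat f$ with $\hat f_n$ smooth, and let $v\in\CQ_0$.
Then $f_n\cdot A\to f\cdot A$ in $L^2$, and the form $H(f_n\cdot A)$ takes the value $H(A)(v,v)$ on $\pi(\hat f_n)v$.
By \eqref{eq:formbound}, the vectors $\pi(\hat f_n)v$ are bounded in $\CQ_0$.
Since closed forms are lower semicontinuous, it follows that $\pi(\hat f)v\in\CQ_0$ and
\[
H(f\cdot A)\big(\pi(\hat f)v,\pi(\hat f)v\big)\leq H(A)(v,v).
\]
The same inequality for $\hat f^{-1}$ gives equality.

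\smallskip
Ad (4):
By density and (2), the map intertwines all elements over $\Omega G$.
It remains to treat the constant loops $\exp(h)$ with $h\in\frg$.
Put
\[
\varphi_N(s)=\frac1{c_N}\sum_{n=1}^N\frac{\cos ns}{n},\qquad c_N=\sum_{n=1}^N\frac1n.
\]
Then $\varphi_N(0)=1$, and the Fourier coefficients of $\varphi_N$ satisfy $\sum_n(1+|n|)\,|\hat\varphi_N(n)|^2\to0$.
For $X=\varphi_Nh$, the bracket term in \eqref{eq:creation} vanishes, so $J(\varphi_Nh)v\to0$ for $v\in\CQ_0$.
By \eqref{eq:duhamel}, the operators $\pi(\exp h)\,\pi(\exp(-\varphi_Nh))$ converge strongly to $\pi(\exp h)$.
They lie over based loops, so the map intertwines $\exp(h)$ as well.\qed

\begin{thebibliography}{99}\small

\bibitem{AS} M.~Atiyah and G.~Segal, \emph{Twisted K-theory}, Ukr. Math. Bull. \textbf{1} (2004), arXiv:math/0407054.

\bibitem{BCSS} J.~C. Baez, A.~S. Crans, U.~Schreiber and D.~Stevenson, \emph{From loop groups to 2-groups}, Homology Homotopy Appl. \textbf{9} (2007).

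\bibitem{Bar} J.~W. Barrett, \emph{Holonomy and path structures in general relativity and Yang--Mills theory}, Internat. J. Theoret. Phys. \textbf{30} (1991).

\bibitem{Bry} J.-L. Brylinski, \emph{Loop spaces, characteristic classes and geometric quantization}, Birkh\"auser, 1993.

\bibitem{Bunk} S.~Bunk, \emph{Categorical structures on bundle gerbes and higher geometric prequantisation}, Ph.D. thesis, 2017, arXiv:1709.06174.

\bibitem{BSS} S.~Bunk, C.~S\"amann and R.~J. Szabo, \emph{The 2-Hilbert space of a prequantum bundle gerbe}, Rev. Math. Phys. \textbf{30} (2018).

\bibitem{CIL} F.~Cantrijn, A.~Ibort and M.~de~Le\'on, \emph{On the geometry of multisymplectic manifolds}, J. Austral. Math. Soc. Ser.~A \textbf{66} (1999).

\bibitem{Die} C.~Dietzel, \emph{A right-invariant lattice-order on groups of paraunitary matrices}, arXiv:1806.06971.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins and C.~Teleman, \emph{Loop groups and twisted K-theory II}, J. Amer. Math. Soc. \textbf{26} (2013), arXiv:math/0511232.

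\bibitem{FT} D.~S. Freed and C.~Teleman, \emph{Dirac families for loop groups as matrix factorizations}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), arXiv:1409.6051.

\bibitem{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976).

\bibitem{GR} K.~Gaw\k{e}dzki and N.~Reis, \emph{WZW branes and gerbes}, Rev. Math. Phys. \textbf{14} (2002).

\bibitem{GW} R.~Goodman and N.~R. Wallach, \emph{Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle}, J. Reine Angew. Math. \textbf{347} (1984).

\bibitem{JN} B.~Janssens and K.-H. Neeb, \emph{Positive energy representations of gauge groups I: Localization}, arXiv:2108.03501.

\bibitem{Kac} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem{KP} V.~G. Kac and D.~H. Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, hors s\'erie (1985).

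\bibitem{Kit} N.~Kitchloo, \emph{Dominant K-theory and integrable highest weight representations of Kac--Moody groups}, Adv. Math. \textbf{221} (2009), arXiv:0710.0167.

\bibitem{Kos} B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3}, suppl.~2 (1965).

\bibitem{Mac} M.~Mackaay, \emph{A note on the holonomy of connections in twisted bundles}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{44} (2003).

\bibitem{Mil} J.~Milnor, \emph{Construction of universal bundles, I}, Ann. of Math. \textbf{63} (1956).

\bibitem{Mit} S.~A. Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. \textbf{34} (1988).

\bibitem{Mur} M.~K. Murray, \emph{Bundle gerbes}, J. London Math. Soc. \textbf{54} (1996).

\bibitem{MS} M.~K. Murray and D.~Stevenson, \emph{Higgs fields, bundle gerbes and string structures}, Comm. Math. Phys. \textbf{243} (2003), arXiv:math/0106179.

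\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Rog} C.~L. Rogers, \emph{Higher symplectic geometry}, Ph.D. thesis, 2011, arXiv:1106.4068.

\bibitem{Saf} P.~Safronov, \emph{Shifted geometric quantization}, arXiv:2011.05730.

\bibitem{TL} V.~Toledano Laredo, \emph{Integrating unitary representations of infinite-dimensional Lie groups}, J. Funct. Anal. \textbf{161} (1999).

\end{thebibliography}

\end{document}
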